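\documentclass[twoside,reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\tht}{\theta}
\newcommand{\Gr}{\mathscr{G}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\nrm}[1]{\lVert#1\rVert}
\newcommand{\tsig}{\widetilde{\sigma}}

\title[Attractor dimension on the $\beta$-plane]{A short proof of the attractor dimension bounds for the 2D Navier--Stokes equations on the $\beta$-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Farhat, A. Kumar and V. R. Martinez bounded the dimension of the global attractor of the two-dimensional Navier--Stokes equations on the $\beta$-plane in terms of the Rossby number $\veps$ and the Grashof number $\Gr$, in the range $\veps\lesssim\Gr^{-5/2}$. This note gives an elementary proof of their bounds by showing that more is true: the attractor is a single steady state as soon as $\veps\Gr^2$ is small. This collapse was previously known for $\veps\lesssim\Gr^{-9/2}(1+\log\Gr)^{-1/2}$. The proof consists of one weighted enstrophy estimate, applied twice. It also gives a rate for the convergence of the attractor to a zonal flow as $\veps\to0$.
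\end{abstract}

\maketitle

\section{Introduction}

We study the long-time behavior of a forced, viscous, incompressible fluid whose Coriolis parameter varies linearly with the latitude $x_2$. In non-dimensional variables, on the periodic box $\Omega=[0,2\pi]\times[-\pi,\pi]$, its velocity $u=(u_1,u_2)$ obeys the Navier--Stokes equations on the $\beta$-plane,
\begin{equation}\label{eq:NSE}
\partial_tu+(u\cdot\nabla)u+\frac1\veps x_2u^\perp+\nabla p=\Delta u+\Gr F,\qquad \nabla\cdot u=0 .
\end{equation}
Here $u^\perp=(-u_2,u_1)$, $\veps>0$ is the \emph{Rossby number}, $\Gr$ is the \emph{Grashof number}, and $F$ is a time-independent, mean-free force profile with $\nrm{F}_{L^2}=1$. We assume throughout that $\Gr\ge1$ and $F\in H^3$. This is the regularity used in the earlier work (see \cite[Theorem 3]{AW} and the estimate of $J_2$ in \cite[Appendix A]{FKM}). Constants $C,c_j,C_j$, and those implied by $\lesssim$, may depend on $\nrm{F}_{H^3}$ but not on $\veps$ or $\Gr$.

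The Coriolis term drops out of the usual energy estimates. Hence \eqref{eq:NSE} has a global attractor $\Acal^\veps$, and the bound of P. Constantin, C. Foias and R. Temam \cite{CFT,DG},
\begin{equation}\label{est:CFT}
\dim_H\Acal^\veps\lesssim\Gr^{2/3}(1+\log\Gr)^{1/3},
\end{equation}
holds uniformly in $\veps$ (see \cite[Section 4]{AW}). M. A. H. Al-Jaboori and D. Wirosoetisno \cite{AW} proved that fast rotation makes the flow nearly \emph{zonal}, that is, nearly independent of $x_1$, and that $\Acal^\veps$ is a point when $\veps$ is small enough. N. Miyajima and D. Wirosoetisno \cite{MW} then obtained $\veps$-dependent bounds on the number of determining modes and nodes. A. Farhat, A. Kumar and V. R. Martinez \cite{FKM} quantified the smallness condition of \cite{AW} as $\veps\lesssim\Gr^{-9/2}(1+\log\Gr)^{-1/2}$, and proved the following for larger $\veps$.

\begin{Thm}[{\cite[Theorem 1.2]{FKM}}]\label{thm:FKM}
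If $\veps\lesssim\Gr^{-57/22}(1+\log\Gr)^{-9/22}$, then
\begin{equation}\label{est:1}
\dim_H\Acal^\veps\lesssim\veps^{1/3}\Gr^{3/2}(1+\log\Gr)^{1/2}.
\end{equation}
If $\Gr^{-57/22}(1+\log\Gr)^{-9/22}\lesssim\veps\lesssim\Gr^{-5/2}$, then
\begin{equation}\label{est:2}
\dim_H\Acal^\veps\lesssim\veps^4\Gr^{11}(1+\log\Gr)^2.
\end{equation}
\end{Thm}

Their proof estimates the trace of the linearized flow on evolving volume elements. It integrates by parts in time, which requires differentiating the projections onto those elements, and it relies on higher Sobolev bounds and on time-averaged bounds for the non-zonal vorticity. We obtain Theorem \ref{thm:FKM} without these tools, from the following stronger statement.

\begin{Thm}\label{thm:main}
There is a constant $c_0>0$ such that, if
\begin{equation}\label{cond:main}
\veps\Gr^2\le c_0,
\end{equation}
then $\Acal^\veps$ consists of a single steady state $\om_*^\veps$. In particular, $\dim_H\Acal^\veps=0$.
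\end{Thm}

Both regimes of Theorem \ref{thm:FKM} lie in the range $\veps\lesssim\Gr^{-5/2}$, where $\veps\Gr^2\lesssim\Gr^{-1/2}$. So the dimension is in fact zero in both regimes whenever $\Gr$ is large, and for every $\Gr\geq 1$ if the implied constant is small, as it is in the proof in \cite{FKM}. We do not claim that the exponent $2$ in \eqref{cond:main} is optimal.

The idea is to measure the difference $\tht$ of two vorticities by
\begin{equation}\label{eq:functional}
\int_\Omega\frac{\tht^2}{1+\veps Z'(x_2)}\,dx ,
\end{equation}
where $Z$ is the steady zonal vorticity driven by the zonal part of the force. With this weight, the large term describing the interaction of $\tht$ with $Z$ cancels exactly. Comparing a solution with the steady solution of the linear problem then shows that $\Acal^\veps$ lies near $Z$. Comparing two solutions on $\Acal^\veps$ shows that they coincide.

Both ingredients have a history. Up to a constant factor, \eqref{eq:functional} is the classical pseudomomentum, which underlies the Rayleigh--Kuo stability criterion \cite{Kuo} and its nonlinear versions \cite{Arnold,MS,Shepherd}. T. G. Shepherd \cite{Shepherd} also applied such functionals to forced flows with linear drag, and Th. Gallay and V. \v{S}ver\'ak \cite{GS} used Arnold's quadratic forms for viscous vortices. Our comparison function is a variant of the approximate steady state proposed heuristically in \cite[Section 4]{AW}. What we add is the observation that the two together control the whole attractor.

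The same estimate describes the limit of fast rotation, and gives a rate in the continuity theorem \cite[Theorem 1.4]{FKM}. All solutions below are written in terms of vorticity, and $\nrm{\cdot}$ denotes the $L^2(\Omega)$ norm.

\begin{Thm}\label{thm:asymptotic}
Assume \eqref{cond:main}. Then every solution converges to $\om_*^\veps$ in $L^2$ at the rate $O(e^{-t/4})$, and
\[
\nrm{\om_*^\veps-Z}\lesssim\veps\Gr^2,\qquad \nrm{\nabla(\om_*^\veps-Z)}\lesssim\veps\Gr^2+\veps^{3/4}\Gr .
\]
\end{Thm}

Section \ref{sec:prelim} fixes the setting. Theorems \ref{thm:main} and \ref{thm:FKM} are proved in Section \ref{sec:dim}, and Theorem \ref{thm:asymptotic} in Section \ref{sec:asymptotic}.

\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Vorticity formulation}
Let $\nabla^\perp=(-\partial_2,\partial_1)$. For a mean-free function $\tht$, let $K\tht=\nabla^\perp\Delta^{-1}\tht$ be the associated divergence-free velocity, and set
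\[
B(\tht,\phi)=K\tht\cdot\nabla\phi=\nabla\cdot(\phi\,K\tht),\qquad L_\veps\tht=\frac1\veps(K\tht)_2=\frac1\veps\partial_1\Delta^{-1}\tht .
\]
Then $(B(\tht,\phi),\phi)=0$ and $(L_\veps\tht,\tht)=0$, where $(\cdot,\cdot)$ is the $L^2$ inner product. The vorticity $\om=\nabla^\perp\cdot u$ satisfies
\begin{equation}\label{eq:vort}
\partial_t\om+B(\om,\om)+L_\veps\om=\Delta\om+f,\qquad f=\Gr\,\nabla^\perp\cdot F,\qquad \nrm{f}_{H^2}\le C\Gr .
\end{equation}
In \cite{AW,FKM}, the functions $\om$ and $f$ are taken odd in $x_2$, so that \eqref{eq:NSE} is compatible with periodicity. We work only with \eqref{eq:vort}, and the proofs hold with or without this symmetry.

For mean-free $\tht$ we use the Poincar\'e and Sobolev inequalities
\begin{equation}\label{est:sobolev}
\nrm{K\tht}\le\nrm{\tht}\le\nrm{\nabla\tht},\qquad \nrm{\tht}_{L^4}+\nrm{K\tht}_{L^\infty}\le C\nrm{\nabla\tht},\qquad \nrm{\tht}_{L^\infty}\le C\nrm{\Delta\tht}.
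\end{equation}
We write $\overline\tht$ for the average of $\tht$ in $x_1$, and $\widetilde\tht=\tht-\overline\tht$. Let $Z=Z(x_2)$ be the mean-free periodic solution of $-Z''=\overline f$. Since $KZ$ is horizontal, $B(Z,Z)=0$. Since $Z'$ is mean-free and $\nrm{\overline f}_{L^\infty}\le\nrm{f}_{L^\infty}$,
\begin{equation}\label{est:Z}
\nrm{Z'}_{L^\infty}+\nrm{Z''}_{L^\infty}\le C\Gr .
\end{equation}

\subsection{The global attractor}
We recall the standard theory (see \cite[Chapter III]{Temam}, and \cite{AW} for the Coriolis term). Each mean-free initial vorticity in $L^2$ generates a unique global solution of \eqref{eq:vort} with
\[
\om\in C_tL^2\cap L^2_{t,\mathrm{loc}}H^1,\qquad \partial_t\om\in L^2_{t,\mathrm{loc}}H^{-1}.
\]
The word \emph{solution} always refers to this class. The attractor $\Acal^\veps$ is nonempty, compact in $L^2$ and invariant. Each of its points is the value at $t=0$ of a \emph{trajectory on} $\Acal^\veps$, meaning a solution $\om:\RR\to\Acal^\veps$.

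Testing \eqref{eq:vort} with $\om$ gives $\frac{d}{dt}\nrm{\om}^2+\nrm{\om}^2\le\nrm{f}^2$. Hence the bound
\begin{equation}\label{est:ball}
\nrm{\om(t)}\le1+\nrm{f}
\end{equation}
holds for all $t\in\RR$ along trajectories on $\Acal^\veps$, and for all large $t$ along any solution. This is the only a priori bound we need.

\section{Estimating the Dimension of the Global Attractor}\label{sec:dim}

\subsection{The weighted enstrophy estimate}
The first lemma compares a solution with any approximate solution that stays near $Z$.

\begin{Lem}\label{lem:key}
There are constants $c_1,C_1>0$ such that the following holds when $\veps\Gr^2\le c_1$. On a time interval $I$, let $\om$ be a solution of \eqref{eq:vort} satisfying \eqref{est:ball}, and let $a$ be a mean-free solution of
\begin{equation}\label{eq:approx}
\partial_ta+B(a,a)+L_\veps a=\Delta a+f+\nabla\cdot R,\qquad \sup_{t\in I}\nrm{a(t)-Z}\le c_1,
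\end{equation}
where $R\in L^2(\Omega)^2$ is independent of time. Put $\tht=\om-a$ and $w=(1+\veps Z')^{-1}$. Then $\frac23\le w\le2$ and
\begin{equation}\label{est:key}
\frac{d}{dt}\int_\Omega w\tht^2+\nrm{\nabla\tht}^2\le C\nrm{R}^2 .
\end{equation}
If $I=\RR$, then $\nrm{\tht(t)}\le C_1\nrm{R}$ for all $t$.
\end{Lem}

\begin{proof}
By \eqref{est:Z} and $\veps\Gr\le c_1$, we have $|\veps Z'|\le\frac12$ once $c_1\le1$ is small enough. Then
\begin{equation}\label{est:w}
\tfrac23\le w\le2,\qquad |w'|=\veps w^2|Z''|\le C\veps\Gr\le C .
\end{equation}
The constants $C$ in this proof do not depend on $c_1$.

Let $u=K\om$ and $v=K\tht$. We have
\[
B(\om,\om)-B(a,a)=u\cdot\nabla\tht+v\cdot\nabla a=u\cdot\nabla\tht+Z'v_2+\nabla\cdot\big((a-Z)v\big),
\]
and $Z'v_2+L_\veps\tht=(1+\veps Z')L_\veps\tht=w^{-1}L_\veps\tht$. Subtracting \eqref{eq:approx} from \eqref{eq:vort} therefore gives
\[
\partial_t\tht+u\cdot\nabla\tht+w^{-1}L_\veps\tht=\Delta\tht-\nabla\cdot h,\qquad h=R+(a-Z)v .
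\]
We test this equation with $w\tht$, which is permitted because $w$ is Lipschitz and independent of time. The third term contributes $(L_\veps\tht,\tht)=0$. Integrating by parts in the others, we get
\begin{equation}\label{eq:identity}
\frac12\frac{d}{dt}\int_\Omega w\tht^2+\int_\Omega w|\nabla\tht|^2
=\frac12\int_\Omega w'u_2\tht^2-\int_\Omega w'\tht\,\partial_2\tht+\int_\Omega h\cdot\nabla(w\tht).
\end{equation}
By \eqref{est:sobolev}, \eqref{est:ball} and \eqref{est:w},
\begin{align*}
\Big|\int_\Omega w'u_2\tht^2\Big|&\le C\veps\Gr\,\nrm{u}\,\nrm{\tht}_{L^4}^2\le C\veps\Gr^2\nrm{\nabla\tht}^2,\\
\Big|\int_\Omega w'\tht\,\partial_2\tht\Big|&\le C\veps\Gr\,\nrm{\nabla\tht}^2,\\
\Big|\int_\Omega h\cdot\nabla(w\tht)\Big|&\le C\big(\nrm{R}+\nrm{a-Z}\,\nrm{v}_{L^\infty}\big)\nrm{\nabla\tht}\le C\nrm{R}\,\nrm{\nabla\tht}+Cc_1\nrm{\nabla\tht}^2 .
\end{align*}
Thus the right side of \eqref{eq:identity} is at most $Cc_1\nrm{\nabla\tht}^2+C\nrm{R}\,\nrm{\nabla\tht}$. For $c_1$ small enough, Young's inequality bounds this by $\frac16\nrm{\nabla\tht}^2+C\nrm{R}^2$. Since $w\ge\frac23$, we obtain \eqref{est:key}.

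Finally, $E=\int_\Omega w\tht^2$ satisfies $E\le2\nrm{\nabla\tht}^2$, so \eqref{est:key} and Gr\"onwall's inequality give
\begin{equation}\label{est:gronwall}
E(t)\le e^{-(t-s)/2}E(s)+C\nrm{R}^2,\qquad s\le t .
\end{equation}
If $I=\RR$, then $E$ is bounded on $\RR$, and the last claim follows by letting $s\to-\infty$.
\end{proof}

\subsection{An approximate steady state}
The approximate solution we use is the steady solution of the linear part of \eqref{eq:vort}.

\begin{Lem}\label{lem:sigma}
Let $\sigma$ be the mean-free solution of $-\Delta\sigma+L_\veps\sigma=f$. Then $B(\sigma,\sigma)=\nabla\cdot R$ for a vector field $R$, and
\[
\nrm{\sigma-Z}\le C\veps\Gr,\qquad \nrm{R}\le C\veps\Gr^2 .
\]
\end{Lem}

\begin{proof}
The Fourier coefficients of $\sigma$ are
\begin{equation}\label{eq:sigma}
\hat\sigma_k=\frac{\hat f_k}{|k|^2-ik_1/(\veps|k|^2)},\qquad k\in\mathbb Z^2\setminus\{0\}.
\end{equation}
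The modes with $k_1=0$ show that $\overline\sigma=Z$, so $\sigma-Z=\tsig$. The real part of the denominator gives $\nrm{\Delta\sigma}\le\nrm{f}\le C\Gr$. The imaginary part gives $|\hat\sigma_k|\le\veps|k|^2|\hat f_k|$ for $k_1\neq0$, so $\nrm{\tsig}\le\veps\nrm{\Delta f}\le C\veps\Gr$. Since $B(Z,Z)=0$,
\[
B(\sigma,\sigma)=B(Z,\tsig)+B(\tsig,\sigma)=\nabla\cdot R,\qquad R=\tsig\,KZ+\sigma\,K\tsig .
\]
By \eqref{est:sobolev} and \eqref{est:Z}, $\nrm{R}\le\big(\nrm{KZ}_{L^\infty}+\nrm{\sigma}_{L^\infty}\big)\nrm{\tsig}\le C\veps\Gr^2$.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma$ and $R$ be as in Lemma \ref{lem:sigma}. Choose $C_2\ge1$ so that $\nrm{\sigma-Z}+C_1\nrm{R}\le C_2\veps\Gr^2$, and set $c_0=c_1/C_2$. Assume \eqref{cond:main}.

The time-independent function $a=\sigma$ satisfies \eqref{eq:approx} on $\RR$. By Lemma \ref{lem:key}, every trajectory $\om$ on $\Acal^\veps$ obeys
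\begin{equation}\label{est:near}
\nrm{\om(t)-Z}\le C_1\nrm{R}+\nrm{\sigma-Z}\le C_2\veps\Gr^2\le c_1,\qquad t\in\RR .
\end{equation}
Hence every trajectory on $\Acal^\veps$ itself satisfies \eqref{eq:approx}, now with $R=0$. Applying Lemma \ref{lem:key} again, with $\om$ and $a$ any two trajectories on $\Acal^\veps$, we find $\om=a$. So $\Acal^\veps$ is a single point, which is a steady state by invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FKM}]
If $\veps\Gr^2\le c_0$, then $\dim_H\Acal^\veps=0$ and both estimates hold. If $\veps\Gr^2>c_0$, the right sides of \eqref{est:1} and \eqref{est:2} are at least
\[
c_0^{1/3}\Gr^{5/6}(1+\log\Gr)^{1/2}\qquad\text{and}\qquad c_0^4\,\Gr^{3}(1+\log\Gr)^2,
\]
respectively, so both estimates follow from the classical bound \eqref{est:CFT}. Thus \eqref{est:1} and \eqref{est:2} hold for every $\veps>0$.
\end{proof}

\begin{Rmk}
The bound \eqref{est:CFT} serves only to allow arbitrary implied constants in the hypotheses of Theorem \ref{thm:FKM}. If $\veps\le M\Gr^{-5/2}$, the second case of the proof can occur only when $\Gr<(M/c_0)^2$, and it never occurs when $M\le c_0$.
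\end{Rmk}

\begin{Rmk}
To first order in $\veps$, the weight adds $-\veps\int_\Omega Z'\tht^2$ to the enstrophy. Integration by parts in time in \cite{AW,FKM} produces a term of the same form, with $\partial_2\overline\om(t)$ in place of $Z'$. That coefficient has to be differentiated in time, and is bounded in \cite{FKM} by $C\Gr^{5/2}$. The coefficient $Z'$ is constant in time and is bounded by $C\Gr$.
\end{Rmk}

\section{The Asymptotic Behavior of Solutions}\label{sec:asymptotic}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
The $L^2$ bound on $\om_*^\veps-Z$ is contained in \eqref{est:near}. It allows us to take $a=\om_*^\veps$ and $R=0$ in Lemma \ref{lem:key}. Any solution $\om$ satisfies \eqref{est:ball} from some time $s$ on, and then \eqref{est:gronwall} gives
\[
\nrm{\om(t)-\om_*^\veps}\le\sqrt3\,e^{-(t-s)/4}\nrm{\om(s)-\om_*^\veps},\qquad t\ge s .
\]

Next take $\om=\om_*^\veps$ and $a=\sigma$ in \eqref{est:key}. The time derivative vanishes, so $\nrm{\nabla(\om_*^\veps-\sigma)}\le C\veps\Gr^2$. For $k_1\ne0$, \eqref{eq:sigma} gives
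\[
|\hat\sigma_k|\le(|k|^{-2})^{1/4}(\veps|k|^2)^{3/4}|\hat f_k|=\veps^{3/4}|k|\,|\hat f_k| .
\]
Hence $\nrm{\nabla(\sigma-Z)}\le\veps^{3/4}\nrm{\Delta f}\le C\veps^{3/4}\Gr$, and the triangle inequality completes the proof.
\end{proof}

The global attractor of the heat equation $\partial_t\overline\om-\partial_2^2\overline\om=\overline f$ is $\{Z\}$. For fixed $\Gr$, Theorem \ref{thm:asymptotic} therefore shows that $\Acal^\veps$ converges to it in $H^1$ at the rate $O(\veps^{3/4})$ as $\veps\to0$.

\end{document}
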